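\documentclass[11pt]{amsart}
\usepackage[a4paper, left=2.5cm, right=2.5cm, height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\RR}{\mathbb{R}}

\title[Radial $k$-Yamabe gradient solitons]{A short proof of the existence and classification of radial $k$-Yamabe gradient solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espinal and S\'aez determined the parameters for which the $k$-Yamabe flow has an admissible, rotationally symmetric gradient soliton conformal to $\RR^n$, and they estimated its decay. We give a short proof of their theorems. The soliton equation is written as a planar system in which the center of symmetry is an ordinary saddle point, and a straight line is a barrier for the orbit that leaves it. The same system gives the exact behavior at infinity. In particular, non-trivial shrinking solitons always decay slowly when $n>2k$, and their decay exponent solves an explicit equation when $n=2k$.
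\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C18, 53C21, 35C08, 34A34}

\section{Introduction and main results}

Consider a Riemannian manifold $(M,g)$ of dimension $n\geq 3$ and an integer $1\leq k\leq n$. We write
$$A_g=\frac1{n-2}\left(\Ric_g-\frac{R_g}{2(n-1)}\,g\right)$$
for the Schouten tensor, and $\sigma_j(g)$ for the $j$-th elementary symmetric function of the eigenvalues of $g^{-1}A_g$. The $k$-Yamabe flow is the equation $\partial_t g=-\sigma_k^{1/k}(g)\,g$. Up to a rescaling of time, the case $k=1$ is Hamilton's Yamabe flow. For $k\geq2$ the equation is fully non-linear, and one works with \emph{admissible} metrics, namely those in
$$\Gamma_k^+=\{g:\ \sigma_1(g)>0,\dots,\sigma_k(g)>0\}.$$
A \emph{gradient soliton} of the flow is a metric that satisfies
\begin{equation}\label{soliton}
(\sigma_k^{1/k}(g)-\rho)\,g=\nabla^2\varphi
\end{equation}
for a function $\varphi$ and a constant $\rho$. It is expanding if $\rho<0$, steady if $\rho=0$ and shrinking if $\rho>0$. As usual, it is called \emph{trivial} if $\varphi$ is constant.

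For $k=1$, the rotationally symmetric solitons conformal to $\RR^n$ were classified by Daskalopoulos and Sesum \cite{DS}, who relied on the phase-plane analysis of V\'azquez \cite{Vaz}. Their exact decay rates were found by Hsu \cite{Hsu1,Hsu2}. For general $k$, Catino, Mantegazza and Mazzieri \cite{CMM} proved that a complete, non-compact, non-trivial gradient soliton with $\Ric_g\geq0$ either splits off a line or is rotationally symmetric and conformal to $\RR^n$. Admissible solitons with this symmetry were then classified by Espinal and S\'aez \cite{ES}. Our purpose is to give a simpler proof of their results.

Put $m=\frac{n-2k}{n+2k}$ and $g_u=u^{1-m}|dx|^2$. As we recall in Section \ref{sec:pde}, for radial $u$ and $\varphi$ Equation \eqref{soliton} says that $\nabla\varphi=2\theta x$ for a constant $\theta$, and that
\begin{equation}\label{pde}
\sigma_k^{1/k}(g_u)=2\theta+\rho+(1-m)\,\theta\,\frac{x\cdot Du}{u}\qquad\text{in }\RR^n.
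\end{equation}
This is the equation studied in \cite{ES}.\footnote{With $v=u^{-2k/(n+2k)}$, the left-hand side equals $v\,\sigma_k^{1/k}\big(D^2v-\frac1{2v}|Dv|^2I\big)$, which gives the form derived in \cite[Section 3]{ES}. In the statement of \cite[Theorem 1.1]{ES} the coefficient $\frac1{2v}$ is misprinted as $\frac v2$.} By a \emph{solution} we always mean a smooth positive radial solution on all of $\RR^n$. It is admissible if $g_u\in\Gamma_k^+$, and it is non-trivial exactly when $\theta\neq0$. The trivial admissible solutions are round spheres (Remark \ref{rem:sphere}).

\begin{thm}[Existence for $n\geq 2k$]\label{thm:existence}
Let $n\geq2k$ and $\alpha>0$. Equation \eqref{pde} has a non-trivial admissible solution $u_\alpha$ with $u_\alpha(0)=\alpha$ if and only if
$$\theta>0\quad\text{and}\quad 2\theta+\rho>0.$$
This solution is unique.
\end{thm}

In the next two statements $r=|x|$, the symbol $\sim$ means that the quotient tends to $1$ as $r\to\infty$, and $C$ is a positive constant that may depend on $n,k,\rho,\theta,\alpha$. For $n>2k$ we set
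$$L=\frac12\left[\binom nk\frac{n-2k}{n}\right]^{1/k},$$
which is the value of $\sigma_k^{1/k}$ on the cylinder $\RR\times\mathbb S^{n-1}$.

\begin{thm}[Asymptotic behavior]\label{thm:asymptotics}
The solutions of Theorem \ref{thm:existence} behave as follows.
\begin{enumerate}
\item \textbf{Expanding solitons, $\rho<0$:} $r^2u_\alpha^{1-m}\sim Cr^{-\rho/\theta}$.
\smallskip
\item \textbf{Steady solitons, $\rho=0$:}
\begin{itemize}
\item if $n>2k$, then $r^2u_\alpha^{1-m}\sim (L/\theta)\ln r$;
\item if $n=2k\geq6$, then $r^2u_\alpha\sim C(\ln r)^{1-4/n}$;
\item if $n=2k=4$, then $r^2u_\alpha\sim C(\ln\ln r)^{1/2}$.
\end{itemize}
\smallskip
\item \textbf{Shrinking solitons, $\rho>0$:}
\begin{itemize}
\item if $n>2k$, then $r^2u_\alpha^{1-m}\to L/\rho$;
\item if $n=2k$, then $u_\alpha\sim Cr^{-2(1+d)}$, where $d$ is the only number such that
\begin{equation}\label{defd}
0<d<\min\Big\{\frac{\rho}{2\theta},1\Big\}\quad\text{and}\quad\int_{-d}^1\frac{t\,(1-t^2)^{k-1}}{(\rho+2\theta t)^k}\,dt=0 .
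\end{equation}
\end{itemize}
\end{enumerate}
\end{thm}

\begin{thm}[Existence and non-existence for $n<2k$]\label{thm:low}
Let $n<2k$ and $\alpha>0$. If $\rho<2\theta$, Equation \eqref{pde} has no admissible solution. It has a non-trivial admissible solution $u_\alpha$ with $u_\alpha(0)=\alpha$ if and only if $\rho\geq2\theta>0$. This solution is unique, and $u_\alpha\sim Cr^{-4/(1-m)}$.
\end{thm}

These statements contain Theorems 1.2, 1.3 and 1.4 of \cite{ES}, where the decay is stated through upper bounds. Two of those bounds have a different form from ours. For expanding solitons the bound is $u_\alpha=O(r^{-2-\delta})$ with $\delta=\frac{\rho}{\theta(1-m)}$, and it follows from (1) because $\frac2{1-m}\geq2$. For steady solitons with $n=2k$ it is $r^2u_\alpha=O((\ln r)^{1-2/n})$, which is weaker than (2). Part (3) also answers the two questions raised after \cite[Theorem 1.3]{ES}: fast decay never occurs for $n>2k$, and for $n=2k$ the parameters determine a single exact exponent $d$.

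The proof in \cite{ES} uses the unknowns $X=(-ru_r/u)^k$ and $Z=(r^2u^{1-m})^k$. For $k\geq2$ the resulting vector field is not $C^1$ near the point that represents $x=0$, so the orbit is started by a weighted fixed point argument. It is then followed case by case, according to the signs of $n-2k$, $\rho$ and $\rho-2\theta$. When $\rho>2\theta$, a second singular orbit has to be constructed to serve as a barrier.

We take instead as one of the unknowns the ratio $q$ of $\sigma_k^{1/k}$ to the tangential eigenvalue of the Schouten tensor, normalized to be $1$ on the round sphere. This has three consequences.
\begin{itemize}
\item The point $x=0$ becomes a hyperbolic saddle of a smooth vector field. This gives local existence, uniqueness and smoothness of $u$ together.
\item The line $q=1$ can be crossed in one direction only, which is determined by the sign of $\theta$. For $\theta<0$ the orbit stays above the line and cannot be global. For $\theta>0$ it stays below, and when $n\geq 2k$ one estimate shows that it is global for every $\rho>-2\theta$.
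\item The bound $q<1$ implies a linear first order differential inequality for $r^2u^{1-m}$. For $n>2k$, all the upper bounds of \cite{ES} follow by integrating it.
\end{itemize}

No result of \cite{ES} is assumed, but several ingredients come from earlier work. The reduction in Section \ref{sec:pde} follows \cite{DS,ES}, and Lemma \ref{lem:adm} is the admissibility criterion of \cite{ES}. The cylindrical form of $\sigma_k$ is the one used by Viaclovsky \cite{Via} and by Chang, Han and Yang \cite{CHY}. The function $H$ of Section \ref{sec:asymptotics} is their first integral for constant $\sigma_k$; for $k=1$ its monotonicity along solitons is used, for instance, by Maeta \cite{Mae}. Quotient variables are a familiar device for radial Lane--Emden and $k$-Hessian equations (see \cite{OSS}). Obtaining a soliton from an unstable manifold is also familiar, from the Ricci solitons of Bryant and Ivey (see \cite{Ivey}).

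\subsubsection*{Organization of this paper}
Section \ref{sec:prelim} states the three standard facts that we use. Section \ref{sec:pde} puts the equation and the admissibility condition in cylindrical coordinates. The planar system and its saddle point are studied in Section \ref{sec:ode}. We prove Theorems \ref{thm:existence} and \ref{thm:low} in Section \ref{sec:global}, and Theorem \ref{thm:asymptotics} in Section \ref{sec:asymptotics}.

\section{Preliminaries}\label{sec:prelim}

Under a conformal change of metric the Schouten tensor satisfies
\begin{equation}\label{conformal}
A_{e^{2f}g}=A_g-\nabla^2f+df\otimes df-\tfrac12|df|_g^2\,g .
\end{equation}
We also need the unstable manifold theorem in the plane; see \cite[Chapter IX]{Har} or \cite[Section 9.2]{Tes}.

\begin{pro}\label{pro:unstable}
Let $V$ be a $C^\infty$ vector field near $P\in\RR^2$ with $V(P)=0$, and assume that $DV(P)$ has one positive and one negative eigenvalue. Then there is a $C^\infty$ embedded arc $\mathcal U$ through $P$ such that $V$ is tangent to $\mathcal U$, the tangent line of $\mathcal U$ at $P$ is the eigenspace of the positive eigenvalue, and every trajectory that tends to $P$ as $s\to-\infty$ lies on $\mathcal U$ for all sufficiently negative $s$.
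\end{pro}

The last fact is a form of Barbalat's lemma. It is used only to identify the limit $L/\rho$ in Theorem \ref{thm:asymptotics}.

\begin{lem}\label{lem:barbalat}
If $f\in C^2([0,\infty))$ has a finite limit at infinity and $f''$ is bounded, then $f'(s)\to0$ as $s\to\infty$.
\end{lem}

\begin{proof}
By Taylor's formula, $|f'(s)|\leq\varepsilon^{-1}|f(s+\varepsilon)-f(s)|+\varepsilon\sup|f''|$. Let $s\to\infty$ and then $\varepsilon\to0$.
\end{proof}

Throughout the paper we write
$$\kappa=\frac n{2k},\qquad c=\frac12\binom nk^{1/k}.$$

\section{PDE formulation of $k$-Yamabe solitons}\label{sec:pde}

\subsection{The equation in cylindrical coordinates}
Let $u$ be a smooth positive radial function on $\RR^n$, and set
$$s=\ln r,\qquad w=r^2u^{1-m},\qquad p=\frac{w_s}{2w}=1+\frac{1-m}2\,\frac{ru_r}u .$$
Then $g_u=w\,(ds^2+g_{\mathbb S^{n-1}})$. A radial function $\varphi$ has gradient $h\,\partial_s$ with $h=\varphi_s/w$, so
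$$\nabla^2\varphi=\tfrac12\mathcal L_{h\partial_s}g_u=hp\,g_u+h_sw\,ds^2 .$$
Hence \eqref{soliton} holds if and only if $h$ is a constant $2\theta$ and
\begin{equation}\label{ode}
\sigma_k^{1/k}(g_u)=\ell,\qquad\text{where}\quad \ell:=\rho+2\theta p .
\end{equation}
This is Equation \eqref{pde}. The corresponding potential $\varphi=2\theta\int_0^rt\,u(t)^{1-m}dt$ is smooth on $\RR^n$.

The Schouten tensor of the cylinder is $\frac12(g_{\mathbb S^{n-1}}-ds^2)$. By \eqref{conformal} with $f=\frac12\ln w$, the eigenvalues of $g_u^{-1}A_{g_u}$ are
\begin{equation}\label{eigenvalues}
\mu=\frac{1-p^2}{2w}\quad\text{(tangential, $n-1$ times)},\qquad\lambda=-\frac{p_s}w-\mu\quad\text{(radial)}.
\end{equation}
Therefore
\begin{equation}\label{sigmaj}
\sigma_j(g_u)=\binom nj\mu^{j-1}\Big[\mu+\frac jn(\lambda-\mu)\Big],\qquad 1\leq j\leq n.
\end{equation}
By symmetry $A_{g_u}$ is a multiple of $g_u$ at $x=0$. Thus $\lambda$ and $\mu$ extend continuously to $x=0$ with a common value $\mu_0$, and $\sigma_j=\binom nj\mu_0^j$ there.

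\subsection{Admissibility of solutions}

\begin{lem}\label{lem:adm}
Assume that $\sigma_k(g_u)>0$ on $\RR^n$. Then $g_u\in\Gamma_k^+$ if and only if $|p|<1$ for every $s\in\RR$.
\end{lem}

\begin{proof}
Suppose that $|p|<1$. Then $\mu>0$ for $x\neq0$, and also at $x=0$ because $\mu_0^k>0$. The bracket in \eqref{sigmaj} is affine in $j$ and positive for $j=0$ and $j=k$. So it is positive for $1\leq j\leq k$, and $g_u\in\Gamma_k^+$.

Conversely, let $g_u\in\Gamma_k^+$. Then $\mu_0>0$, so $|p|<1$ for $s$ near $-\infty$. If $k\geq2$, then $\mu$ is a factor of $\sigma_k$ and cannot vanish, so $|p|<1$ everywhere. If $k=1$, then $\kappa>1$ and the condition $\sigma_1>0$ reads $p_s<(\kappa-1)(1-p^2)$. In particular $p_s<0$ wherever $|p|=1$, so $p$ never reaches $1$. If it reached $-1$, then $z=-1-p$ would become positive and satisfy $z_s>(\kappa-1)z^2$ from then on. It would blow up at a finite $s$, which is impossible.
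\end{proof}

\section{ODE analysis}\label{sec:ode}

\subsection{The phase-plane system}
When $|p|<1$ we define $q$ by
\begin{equation}\label{defq}
\ell\,w=c\,q\,(1-p^2),\qquad\text{that is,}\qquad q=\frac{\ell}{2c\mu}.
\end{equation}
We consider the autonomous system
\begin{equation}\label{system}
\left\{
\begin{aligned}
p_s&=(1-p^2)\big(\kappa(1-q^k)-1\big),\\
q_s&=q\Big(2\kappa p\,(1-q^k)+\frac{2\theta}{\ell}\,p_s\Big),
\end{aligned}
\right.
\end{equation}
where $p_s$ in the second line stands for the right-hand side of the first. The vector field is smooth wherever $\ell=\rho+2\theta p\neq0$. The admissible region is
$$\mathcal A=\{(p,q):\ |p|<1,\ \ell>0,\ q>0\}.$$

\begin{lem}\label{lem:system}
On any interval of the variable $s$, relation \eqref{defq} gives a one-to-one correspondence between the positive functions $w$ that satisfy \eqref{ode} with $|p|<1$ and $\ell>0$, and the trajectories of \eqref{system} in $\mathcal A$.
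\end{lem}

\begin{proof}
By \eqref{eigenvalues}, \eqref{sigmaj} and \eqref{defq},
$$\sigma_k=(2c\mu)^k\Big[1-\frac1\kappa\Big(1+\frac{p_s}{1-p^2}\Big)\Big]\qquad\text{and}\qquad\ell^k=(2c\mu)^kq^k .$$
So, when $w_s=2pw$, Equation \eqref{ode} is equivalent to the first line of \eqref{system}. Now let $w,p,q$ be any functions, with $(p,q)\in\mathcal A$, that satisfy this first line and \eqref{defq}. The logarithmic derivative of \eqref{defq} is
$$\frac{q_s}q=\Big(\frac{w_s}w-2p\Big)+2\kappa p\,(1-q^k)+\frac{2\theta}\ell\,p_s .$$
Hence the second line of \eqref{system} is equivalent to $w_s=2pw$.
\end{proof}

\subsection{The saddle point and existence at the origin}
Evaluating \eqref{pde} at $x=0$ shows that an admissible solution can exist only if
\begin{equation}\label{standing}
2\theta+\rho>0 .
\end{equation}
We assume this from now on. The vector field in \eqref{system} is then smooth near $P=(1,1)$ and vanishes at $P$, where its Jacobian matrix is
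$$\begin{pmatrix}2&0\\[2pt] \frac{4\theta}{2\theta+\rho}&-n\end{pmatrix}.$$
The eigenvalues are $2$ and $-n$, so Proposition \ref{pro:unstable} applies. Computing the eigenvector for $2$, we see that near $P$ the arc $\mathcal U$ is a smooth graph over $y=1-p$:
\begin{equation}\label{slope}
q=\Psi(y),\qquad\Psi(0)=1,\qquad\Psi'(0)=-\frac{4\theta}{(n+2)(2\theta+\rho)} .
\end{equation}

\begin{pro}\label{pro:origin}
For each $\alpha>0$ there is exactly one maximal trajectory $(p,q):(-\infty,T)\to\mathcal A$ of \eqref{system} such that, with $w$ given by \eqref{defq},
\begin{equation}\label{initial}
(p,q)\to P\quad\text{and}\quad e^{-2s}w\to\alpha^{1-m}\qquad\text{as }s\to-\infty .
\end{equation}
Equation \eqref{pde} has an admissible solution with $u(0)=\alpha$ if and only if $T=\infty$. In that case the solution is unique, and it is given by $u^{1-m}=r^{-2}w(\ln r)$.
\end{pro}

\begin{proof}
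On $\mathcal U$ the system reduces to a scalar equation $y_s=F(y)$, where $F$ is smooth, $F(0)=0$ and $F'(0)=2$. The function $2/F(y)-1/y$ extends smoothly to $y=0$. So
$$\Phi(y)=y\,\exp\int_0^y\Big(\frac2{F(t)}-\frac1t\Big)dt$$
is smooth near $0$, with $\Phi'(0)=1$ and $\Phi'F=2\Phi$. It follows that the trajectories in $\mathcal A$ that tend to $P$ as $s\to-\infty$ are exactly those given, for small $r=e^s$, by
$$y=\Phi^{-1}(ar^2),\qquad q=\Psi(y),$$
with a constant $a>0$. For each of them
$$\frac w{r^2}=\frac{c\,\Psi(y)\,(2-y)}{2\theta+\rho-2\theta y}\cdot\frac{\Phi^{-1}(ar^2)}{r^2}$$
is a smooth function of $r^2$ near $0$, with value $2ca/(2\theta+\rho)$ at $0$. Thus \eqref{initial} holds for exactly one $a$.

Suppose that $T=\infty$. Then $u^{1-m}=r^{-2}w(\ln r)$ defines a smooth positive function on $\RR^n$ with $u(0)=\alpha$. By Lemma \ref{lem:system} we have $\sigma_k(g_u)=\ell^k$ and $\ell>0$ for $x\neq0$. By continuity and \eqref{standing} the same holds at $x=0$. So $u$ is a solution, and it is admissible by Lemma \ref{lem:adm}.

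Conversely, by Lemmas \ref{lem:adm} and \ref{lem:system}, an admissible solution with $u(0)=\alpha$ gives a trajectory in $\mathcal A$ defined on all of $\RR$. As $s\to-\infty$ we have $p\to1$ and $q^k=\sigma_k\big/\big(\binom nk\mu^k\big)\to1$. This trajectory therefore satisfies \eqref{initial}, which proves both $T=\infty$ and uniqueness.
\end{proof}

\begin{remark}\label{rem:sphere}
If $\theta=0$, the trajectory is $q\equiv1$, $p=-\tanh(s-s_0)$. Then $w=(c/\rho)\cosh^{-2}(s-s_0)$, and $g_u$ is the metric of a round sphere with one point removed.
\end{remark}

\section{Global existence of orbits}\label{sec:global}

From now on $(p,q)$ is the trajectory of Proposition \ref{pro:origin}, and we have to decide when $T=\infty$. We will often write the first line of \eqref{system} as
\begin{equation}\label{artanh}
(\artanh p)_s=\kappa(1-q^k)-1 .
\end{equation}

\begin{lem}\label{lem:barrier}
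If $\theta>0$, then $q<1$ on $(-\infty,T)$. If $\theta<0$, then $q>1$ on $(-\infty,T)$.
\end{lem}

\begin{proof}
By \eqref{slope} the claim holds for $s$ near $-\infty$. At any point of $\mathcal A$ with $q=1$, System \eqref{system} gives
$$q_s=-\frac{2\theta\,(1-p^2)}{\ell}.$$
So $q$ cannot reach $1$ from below if $\theta>0$, nor from above if $\theta<0$.
\end{proof}

\begin{pro}\label{pro:negative}
If $\theta<0$, then $T<\infty$.
\end{pro}

\begin{proof}
Suppose that $T=\infty$. Since $q>1$, \eqref{artanh} gives $(\artanh p)_s<-1$. Hence $\theta p_s>0$, and $p\leq-\frac12$ for large $s$. For these $s$ the second line of \eqref{system} yields
$$q_s\geq\kappa\,q\,(q^k-1)\geq\kappa\,(q-1)^2 .$$
The positive function $1/(q-1)$ then has derivative at most $-\kappa$ on a half-line, which is absurd.
\end{proof}

\begin{pro}\label{pro:positive}
Let $\theta>0$. If $n\geq2k$ or $\rho\geq2\theta$, then $T=\infty$.
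\end{pro}

\begin{proof}
Suppose that $T<\infty$. Since $0<q<1$, the derivatives $(\artanh p)_s$ and $(\ln w)_s=2p$ are bounded. So on $[T-1,T)$ both $1-p^2$ and $w$ stay between positive constants.

We claim that $\ell$ also has a positive lower bound on this interval. If $\rho\geq2\theta$, this follows from $\ell\geq2\theta(1+p)$. If $n\geq2k$, we use $\kappa\geq1$, $q^k\leq q$ and \eqref{defq} to obtain
$$\ell_s=2\theta p_s\geq-2\theta\kappa\,(1-p^2)\,q=-\frac{2\theta\kappa}c\,w\,\ell .$$
Thus $(\ln\ell)_s$ is bounded below, and the claim follows.

By \eqref{defq}, $q$ has a positive lower bound as well. The trajectory therefore stays in a compact subset of $\mathcal A$ as $s\to T$, contradicting the maximality of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
A non-trivial admissible solution requires $\theta\neq0$ and \eqref{standing}. Under these conditions Propositions \ref{pro:negative} and \ref{pro:positive} show that $T=\infty$ if and only if $\theta>0$. Proposition \ref{pro:origin} now gives the theorem.
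\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
If $\rho\geq2\theta>0$, existence and uniqueness follow from Propositions \ref{pro:origin} and \ref{pro:positive}.

Conversely, let $u$ be any admissible solution. Then $\theta\geq0$ by Proposition \ref{pro:negative}, so $\theta>0$ if $u$ is non-trivial. By \eqref{artanh} we have $(\artanh p)_s<\kappa-1<0$, so $1+p$ tends to $0$ exponentially as $s\to\infty$. Passing to the limit in $\ell>0$ gives $\rho\geq2\theta$. Finally, $(\ln(e^{2s}w))_s=2(1+p)$ is integrable on $[0,\infty)$, so $r^4u^{1-m}=e^{2s}w$ has a finite positive limit.
\end{proof}

\section{Asymptotic behavior}\label{sec:asymptotics}

We now prove Theorem \ref{thm:asymptotics}, so $n\geq2k$ and $\theta>0$. We must describe $w=r^2u_\alpha^{1-m}$ as $s=\ln r\to\infty$. Since $\ell w=\theta w_s+\rho w$, relation \eqref{defq} and Lemma \ref{lem:barrier} give
\begin{equation}\label{linear}
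0<\theta w_s+\rho w=c\,q\,(1-p^2)<c .
\end{equation}
Integrating, we find $w=O(s)$ if $\rho=0$ and $w<c/\rho$ if $\rho>0$. For $n>2k$ these are already the upper bounds of \cite{ES} for steady and shrinking solitons.

\subsection{Expanding solitons}
Let $\rho<0$. By \eqref{linear},
$$0<\big(e^{\rho s/\theta}w\big)_s<\frac c\theta\,e^{\rho s/\theta},$$
and the right-hand side is integrable on $[0,\infty)$. So $e^{\rho s/\theta}w$ increases to a finite positive limit. This proves part (1).

\subsection{Steady and shrinking solitons when $n>2k$}
Let $q_*=(1-1/\kappa)^{1/k}\in(0,1)$. Then $L=cq_*$, and the first line of \eqref{system} becomes
\begin{equation}\label{qstar}
p_s=\kappa\,(1-p^2)\,(q_*^k-q^k).
\end{equation}
We show below that $(p,q)\to(0,q_*)$ whenever $\rho\geq0$. By \eqref{defq} this gives $\ell w\to L$. Hence $\theta w_s\to L$ if $\rho=0$, and $\rho w\to L$ if $\rho>0$, which proves parts (2) and (3) for $n>2k$.

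\subsubsection{The case $\rho=0$}
Here $\ell=2\theta p$, so $p>0$ and
\begin{equation}\label{steadyq}
(\ln q)_s=2\kappa p\,(1-q^k)-\kappa\,\frac{1-p^2}p\,(q^k-q_*^k).
\end{equation}
The right-hand side is positive when $q=q_*$, and $q\to1$ as $s\to-\infty$. So $q>q_*$ for all $s$, and $p$ is decreasing by \eqref{qstar}. By \eqref{linear}, $w_s$ then stays between positive constants for $s\geq0$. Therefore $w\to\infty$ and $p=w_s/(2w)\to0$.

Given $\varepsilon>0$, \eqref{steadyq} now shows that $(\ln q)_s\leq-1$ whenever $s$ is large and $q\geq q_*+\varepsilon$. So $q$ eventually falls below $q_*+\varepsilon$ and stays there. Hence $q\to q_*$.

\subsubsection{The case $\rho>0$}
From $w_s=2pw$ and the first line of \eqref{system}, the function $w^{\frac n2-k}(1-p^2)^k$ has logarithmic derivative $npq^k$. Using \eqref{defq}, we deduce that
$$H=c^kw^{\frac n2-k}(1-p^2)^k-\rho^kw^{\frac n2}$$
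satisfies
\begin{equation}\label{monotone}
H_s=n\,w^{\frac n2}\,p\,(\ell^k-\rho^k)\geq2n\theta\rho^{k-1}w^{\frac n2}p^2 .
\end{equation}
The inequality holds because $\ell-\rho=2\theta p$ and $\ell>0$. As $s\to-\infty$ we have $H\to0$ and $p\to1$, so
$$0<H(0)\leq H(s)\leq c^kw(s)^{\frac n2-k}\qquad\text{for }s\geq0 .$$
Thus $w$ has a positive lower bound on $[0,\infty)$. Since $w<c/\rho$, the function $H$ is bounded, and \eqref{monotone} gives $\int_0^\infty p^2\,ds<\infty$.

Because $p$ and $p_s$ are bounded, Lemma \ref{lem:barbalat} applied to $\int_0^sp^2$ shows that $p\to0$. Then $\ell\to\rho>0$, so by \eqref{system} both $q_s$ and $p_{ss}$ are bounded on $[0,\infty)$. Lemma \ref{lem:barbalat} applied to $p$ gives $p_s\to0$, and $q\to q_*$ by \eqref{qstar}.

\subsection{Steady and shrinking solitons when $n=2k$}
Now $\kappa=1$, $m=0$ and $k\geq2$. Let $\rho\geq0$ and $b=\min\{\frac\rho{2\theta},1\}$, so that $-b<p<1$ in $\mathcal A$. On this interval define
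$$J(p)=\int_p^1\frac{t\,(1-t^2)^{k-1}}{(\rho+2\theta t)^k}\,dt .$$
From $p_s=-(1-p^2)q^k$ and \eqref{defq} we get $\big(nc^kJ(p)\big)_s=npw^k=(w^k)_s$. Both $J(p)$ and $w$ tend to $0$ as $s\to-\infty$. Hence
\begin{equation}\label{integrated}
w^k=nc^kJ(p)\qquad\text{and}\qquad p_s=-\frac{n\,(\rho+2\theta p)^k}{(1-p^2)^{k-1}}\,J(p).
\end{equation}

\subsubsection{The case $\rho=0$}
Here $b=0$ and $J>0$ on $(0,1)$, so $p$ decreases to $0$ by \eqref{integrated}. Put $z=1/p$ and
$$I=(2\theta)^kJ(p)=\int_p^1(t^{-1}-t)^{k-1}dt .$$
By \eqref{integrated}, $w^k$ is a constant multiple of $I$, and $z_s\sim nz^{2-k}I$ as $s\to\infty$.

If $k\geq3$, then $I\sim z^{k-2}/(k-2)$. So $z_s\to n/(k-2)$, and $w\sim Cs^{(k-2)/k}=Cs^{1-4/n}$.

If $k=2$, then $I\sim\ln z$, so $(z/\ln z)_s\to4$. Hence $z/\ln z\sim4s$, which gives $\ln z\sim\ln s$ and $w\sim C(\ln s)^{1/2}$.

\subsubsection{The case $\rho>0$}
We have $J>0$ on $[0,1)$ and $J'>0$ on $(-b,0)$. Moreover, $J$ is negative near $-b$. Indeed, if $\rho\leq2\theta$ the integrand has a pole at $t=-b$, and $J(p)\to-\infty$ as $p\to-b$. If $\rho>2\theta$, then $b=1$ and
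$$J(-1)=\int_0^1t\,(1-t^2)^{k-1}\big[(\rho+2\theta t)^{-k}-(\rho-2\theta t)^{-k}\big]dt<0 .$$
So $J$ has exactly one zero $-d$ in $(-b,1)$, this zero is negative and simple, and $d$ is the number in \eqref{defd}.

The first identity in \eqref{integrated} forces $p>-d$. The right-hand side of the second is negative on $(-d,1)$ and has a simple zero at $-d$, so $p$ decreases to $-d$ exponentially. Thus $(\ln(e^{2ds}w))_s=2(p+d)$ is integrable on $[0,\infty)$, and $w\sim Ce^{-2ds}$. This completes the proof of Theorem \ref{thm:asymptotics}. \qed

\begin{remark}
The metric $g_{u_\alpha}$ is complete if and only if $\int_0^\infty\sqrt w\,ds=\infty$. By Theorems \ref{thm:asymptotics} and \ref{thm:low}, this happens exactly when $n>2k$, or when $n=2k$ and $\rho\leq0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CMM} G. Catino, C. Mantegazza and L. Mazzieri, \emph{On the global structure of conformal gradient solitons with nonnegative Ricci tensor}, Commun. Contemp. Math. 14 (2012), 1250045.

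\bibitem{CHY} S.-Y. A. Chang, Z.-C. Han and P. Yang, \emph{Classification of singular radial solutions to the $\sigma_k$ Yamabe equation on annular domains}, J. Differential Equations 216 (2005), 482--501.

\bibitem{DS} P. Daskalopoulos and N. Sesum, \emph{The classification of locally conformally flat Yamabe solitons}, Adv. Math. 240 (2013), 346--369.

\bibitem{OSS} J. M. do \'O, J. S\'anchez and E. Shamarova, \emph{Existence, multiplicity and classification results for solutions to $k$-Hessian equations with general weights}, arXiv:2206.11942.

\bibitem{ES} M. F. Espinal and M. S\'aez, \emph{On the existence and classification of $k$-Yamabe gradient solitons}, arXiv:2410.06942.

\bibitem{Har} P. Hartman, \emph{Ordinary Differential Equations}, 2nd ed., Classics in Applied Mathematics 38, SIAM, 2002.

\bibitem{Hsu1} S.-Y. Hsu, \emph{Singular limit and exact decay rate of a nonlinear elliptic equation}, Nonlinear Anal. 75 (2012), 3443--3455.

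\bibitem{Hsu2} S.-Y. Hsu, \emph{Exact decay rate of a nonlinear elliptic equation related to the Yamabe flow}, Proc. Amer. Math. Soc. 142 (2014), 4239--4249.

\bibitem{Ivey} T. Ivey, \emph{New examples of complete Ricci solitons}, Proc. Amer. Math. Soc. 122 (1994), 241--245.

\bibitem{Mae} S. Maeta, \emph{Complete gradient Yamabe solitons}, arXiv:2610.21078.

\bibitem{Tes} G. Teschl, \emph{Ordinary Differential Equations and Dynamical Systems}, Graduate Studies in Mathematics 140, American Mathematical Society, 2012.

\bibitem{Vaz} J. L. V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford University Press, 2006.

\bibitem{Via} J. Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus of variations}, Duke Math. J. 101 (2000), 283--316.

\end{thebibliography}

\end{document}
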